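\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\cplx}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\unv}{\mathcal{U}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\Ten}{\mathcal{T}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Cone}{\mathcal{C}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
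\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[On products of spherical functions]
    {On products of spherical functions on symmetric spaces of compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=G/K$ be a Riemannian symmetric space of compact type, with involution
$\theta$. We show that the product of two spherical functions on $M$ contains a
third whenever the three highest weights are obtained by applying $1-\theta$ to
a triple occurring in a tensor product of representations of $G$. For every $M$,
this determines the constituents of all such products except within a bounded
distance of the boundary of a polyhedral cone. When the restricted root system
is of type $A$, we determine them without exception. In particular, a product of
two zonal polynomials has exactly the same constituents as the corresponding
product of Schur functions. This answers the question of Graham and Hunziker on
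the multiplication of polynomials on Hermitian symmetric spaces, and proves the
conjecture of Bravi and Gandini for symmetric spaces of type $A$.
\end{abstract}
\maketitle


\section{Introduction}

In 1878 John Couch Adams published a formula that expands the product of two
Legendre polynomials in Legendre polynomials (\cite{adams78}). One reads off
from it that the polynomial of degree $c$ occurs in the product of those of
degrees $a$ and $b$ exactly when $a,b,c$ satisfy the triangle inequalities and
have an even sum. This is also the condition under which the representation of
$\SU(2)$ with highest weight $c$ occurs in the tensor product of those with
highest weights $a$ and $b$. The Legendre polynomials are the spherical
functions of $S^2$, and by 1970 Gasper's work on Jacobi polynomials
(\cite{gasper70}) had settled the corresponding question for all compact
symmetric spaces of rank one.

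Much less is known in higher rank. The algebra of representative functions on a
symmetric space $M=G/K$ of compact type is a direct sum of inequivalent
irreducible $G$-modules $E_\lambda$, each containing one spherical function
$\varphi_\lambda$. As Ruitenburg observed (\cite{ruit89}), $E_\nu$ lies in the
product $E_\lambda E_\mu$ exactly when $\varphi_\nu$ occurs in
$\varphi_\lambda\varphi_\mu$. The coefficients of this expansion are
non-negative, and the problem is to decide which of them vanish. It is certainly
necessary that $E_\nu$ occur in $E_\lambda\otimes E_\mu$. The difficulty is that
the multiplication map might annihilate every copy of it.

Most attention has gone to the spaces whose restricted root system is of type
$A$. Their spherical functions are Jack polynomials, and for $\SU(n)/\SO(n)$ they
are the zonal polynomials of multivariate statistics. In 1989 Stanley conjectured
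that the structure constants of the Jack polynomials, suitably normalized, are
polynomials in the Jack parameter $\alpha$ with non-negative integer coefficients
(\cite[Conjecture~8.3]{stanley89}).\footnote{The normalized constants are the
scalar products $\inprod{J_aJ_b}{J_c}_\alpha$, where $J_a$ is the integral form
of the Jack polynomial.} Since $\alpha=1$ gives the Schur functions, it would
follow that for every $\alpha>0$ the constituents of a product are those allowed
by the Littlewood--Richardson rule. Stanley proved a Pieri formula, and product
formulas have been found in further special cases (for instance
\cite{naqvi16}). As far as we know, however, the statement about constituents
has remained unproved for the zonal value $\alpha=2$.

The same problem arises in commutative algebra. By a theorem of Schmid
(\cite{schmid69}), the polynomials on the holomorphic tangent space of an
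irreducible Hermitian symmetric space decompose under the isotropy group into
irreducible modules $S_a$, indexed by partitions. The examples include the
coordinate rings of the spaces of rectangular, symmetric and skew-symmetric
matrices. Enright, Hunziker and Wallach obtained a Pieri rule in this setting
(\cite{ehw04}). Graham and Hunziker then asked whether every $S_c$ that occurs in
$S_a\otimes S_b$ lies in the product $S_aS_b$ (\cite{gh09}). They related the
question to the Littlewood--Richardson rule, answered it affirmatively in some
cases, and showed that the remaining classical cases would follow from Stanley's
conjecture. Later Bravi and Gandini, again relying on Stanley's conjecture,
proposed a rule of the same kind for reductive spherical pairs whose spherical
roots generate a root system of type $A$ (\cite{bg23}). With one exception, they
verified it when that root system is a sum of systems of rank one.

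Here we settle these questions for symmetric spaces without assuming Stanley's
conjecture. When the restricted root system is of type $A$, the constituents of
$\varphi_\lambda\varphi_\mu$ are precisely those given by the
Littlewood--Richardson rule (Theorem~\ref{thm:typeA}). The question of Graham and
Hunziker has an affirmative answer for every irreducible Hermitian symmetric
space, including the exceptional ones (Theorem~\ref{thm:hermitian}). We also
obtain a result for arbitrary root systems, to which Stanley's conjecture does
not apply. On every symmetric space of compact type, the triples that occur lie
in an explicit lattice and in a polyhedral cone, and every lattice point of the
cone beyond a fixed distance from its boundary does occur
(Theorem~\ref{thm:general}). We do not prove Stanley's conjecture itself, and we
do not treat the non-symmetric pairs of \cite{bg23}.

Our starting point is the method by which Grinberg and Jackson found the kernel
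of the maximal flat Radon transform (\cite{gj14}). They recognized that transform
as a Reynolds operator and determined which weight components of a $K$-fixed
vector are non-zero. Their answer is governed by the images of the weight lattice
and the root lattice under $1-\theta$. The integral of
$\varphi_\lambda\varphi_\mu\varphi_\nu$ is likewise computed by a Reynolds
operator, and their description of the $K$-fixed vector gives our lattice
condition. It also shows that this vector is the $K$-average of a highest weight
vector, so that the problem becomes one of integrating invariant trilinear forms
over $K\times K\times K$. The new step is to apply $1-\theta$ to the invariant
forms as well as to the weights. Multiplying a form by its complex conjugate,
taken with respect to the non-compact dual of $G$, produces an integrand that is
a sum of squares, and no cancellation can occur. Two ingredients of this step
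have precedents. The action of the dual group on Hermitian forms goes back to
Satake (\cite{satake60}), and B\"urgisser, Christandl and Ikenmeyer used a sum of
real squares to prove the non-vanishing of plethysm coefficients
(\cite{bci11}).

Section~\ref{sec:prelim} contains notation and the results that we quote. In
Section~\ref{sec:reynolds} we express the problem in terms of Reynolds operators
and derive the necessary conditions; in Section~\ref{sec:positive} we construct
invariant forms with non-negative integrands; in Section~\ref{sec:semigroup} we
prove two lemmas on tensor products; and in Section~\ref{sec:main} we combine
these to obtain the theorems.


\section{Preliminaries}
\label{sec:prelim}

This section sets up our notation and states the facts that we take from the
literature.

\subsection{Symmetric spaces and their duals}

Throughout, $M$ is a simply connected Riemannian symmetric space of compact type.
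Nothing is lost by this assumption, since the representative functions on a
symmetric space covered by $M$ form a subalgebra spanned by some of the modules
$E_\lambda$ defined below. Write $M=G/K$, where $G$ is compact and simply
connected and $K$ is the fixed group of an involution $\theta$. Then $K$ is
connected. Let $\lie{g}_0=\lie{k}_0\oplus\lie{p}_0$ be the eigenspace
decomposition of the Lie algebra of $G$. We drop the subscript $0$ to indicate
complexification.

Choose a maximal abelian subspace $\lie{a}_0\subseteq\lie{p}_0$, and extend it to
a Cartan subalgebra $\lie{t}_0\oplus\lie{a}_0$ with
$\lie{t}_0\subseteq\lie{k}_0$. Let $\Sigma$ be the restricted root system and
$W_{\lie{a}}$ its Weyl group. Fix compatible systems of positive roots and
positive restricted roots, and let $w_0$ be the longest element of
$W_{\lie{a}}$. Let $K_{\lie{a}}$ be the centralizer of $\lie{a}_0$ in $K$, and
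$\lie{m}$ its complexified Lie algebra. Then $\lie{m}$ is the sum of $\lie{t}$
and the root spaces of the roots that vanish on $\lie{a}$. The remaining positive
root spaces span a subalgebra $\lie{n}$, and
$\lie{g}=\lie{k}\oplus\lie{a}\oplus\lie{n}$.

The \emph{dual real form} of $\lie{g}$ is $\lie{g}^d=\lie{k}_0\oplus i\lie{p}_0$.
The algebras $\lie{a}$ and $\lie{n}$ are the complexifications of
$\lie{a}^d=i\lie{a}_0$ and $\lie{n}^d=\lie{n}\cap\lie{g}^d$. Let $G^d$, $A^d$ and
$N^d$ be the corresponding connected subgroups of the complexification of $G$. If
$\dot w_0\in K$ represents $w_0$, then the Bruhat cell
$N^d\dot w_0K_{\lie{a}}A^dN^d$ is dense in $G^d$. For all of this see
\cite{helgason78} and \cite[Chapters~VI and VII]{knapp02}.

\subsection{Weights and representations}

Let $P$ and $Q$ be the weight lattice and the root lattice of $G$. We identify
$\lie{a}^*$ with the space of linear forms on $\lie{t}\oplus\lie{a}$ that vanish
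on $\lie{t}$, and put
$$\pi(\omega)=\omega-\theta(\omega)=2\,\omega|_{\lie{a}}.$$
Following \cite{gj14}, we use the two lattices
$$\widehat\Lambda=\pi(P),\qquad\Lambda=\pi(Q)$$
in $\real\Sigma$. Both have full rank, and $\Lambda$ is generated by $2\Sigma$.

For a dominant weight $\omega$, let $V(\omega)$ be the irreducible representation
with highest weight $\omega$, equipped with a $G$-invariant inner product. Let
$x_\omega$ be a highest weight vector, and $\omega^*$ the highest weight of the
dual. The restrictions to $\lie{a}$ of the weights of $V(\omega)$ lie in the
convex hull of the $W_{\lie{a}}$-orbit of $\omega|_{\lie{a}}$. We write
$V(\omega)^{\mathrm{top}}$ for the subspace on which $\lie{a}$ acts by
$\omega|_{\lie{a}}$. It equals $\unv(\lie{m})x_\omega$, it is stable under
$K_{\lie{a}}$, and it is annihilated by $\lie{n}$.

A dominant weight $\lambda$ is \emph{spherical} if $V(\lambda)^K\neq0$. In that
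case $V(\lambda)^K$ is spanned by a unit vector $v_\lambda$. By the
Cartan--Helgason theorem (\cite[Theorem~V.4.1]{helgason84}), $\lambda$ is
spherical if and only if it vanishes on $\lie{t}$ and
$(\lambda,\beta)/(\beta,\beta)$ is a non-negative integer for each positive
$\beta\in\Sigma$. If $\lambda$ is spherical then so is $\lambda^*$, and
$\lambda^*=-w_0\lambda$.

For a spherical weight $\lambda$, put
$$\varphi_\lambda(g)=\inprod{gv_\lambda}{v_\lambda},\qquad
E_\lambda=\{\,g\mapsto\xi(gv_\lambda)\mid\xi\in V(\lambda)^*\}.$$
The algebra of representative functions on $M$ is $\bigoplus_\lambda E_\lambda$.
By $E_\lambda E_\mu$ we mean the linear span of all products.

\subsection{Tensor products}

Let $\Ten(G)$, or simply $\Ten$, be the set of triples of dominant weights
$(\omega_1,\omega_2,\omega_3)$ for which
$V(\omega_1)\times V(\omega_2)\times V(\omega_3)$ carries a non-zero
$G$-invariant trilinear form. Equivalently, $V(\omega_3^*)$ occurs in
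$V(\omega_1)\otimes V(\omega_2)$. When this happens,
$\omega_1+\omega_2+\omega_3\in Q$, and $\omega_3^*-\omega_2$ is a weight of
$V(\omega_1)$. The set $\Ten$ is a finitely generated semigroup
(\cite{elashvili92}; see also \cite{kumar14}).

One says that $G$ has the \emph{saturation property} if a triple of dominant
weights lies in $\Ten$ whenever its sum lies in $Q$ and some positive multiple of
it lies in $\Ten$. Knutson and Tao proved that $\SU(n)$ has this property for
every $n$ (\cite{kt99}).

For partitions $a,b,c$, let $N_{ab}^c$ be the Littlewood--Richardson coefficient.
A partition $a$ with at most $n$ parts defines a dominant weight $[a]$ of
$\SU(n)$. If $a,b,c$ have at most $n$ parts and $\abs{c}=\abs{a}+\abs{b}$, then
$N_{ab}^c\neq0$ if and only if $([a],[b],[c]^*)\in\Ten(\SU(n))$. Writing $a'$ for
the conjugate partition, we have $N_{ab}^c=N_{a'b'}^{c'}$.

\subsection{Spaces of type $A$}
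\label{sub:typeA}

The irreducible spaces $M$ for which $\Sigma$ is of type $A_{n-1}$ are the
following, where $m$ is the multiplicity of the restricted roots
(\cite[Chapter~X, Table~VI]{helgason78}).
\begin{equation}
\label{eq:table}
\begin{array}{c|ccccc}
M & S^{m+1} & \SU(n)/\SO(n) & \SU(n) & \SU(2n)/\Sp(n) & E_6/F_4\\ \hline
n & 2 & n & n & n & 3\\
m & m & 1 & 2 & 4 & 8
\end{array}
\end{equation}
For such a space we identify $2\Sigma$ with the root system of $\SU(n)$. This
identifies the spherical weights with the dominant weights of $\SU(n)$,
compatibly with duality, and it identifies $\Lambda$ with the root lattice. We
write $\bar\lambda$ for the weight of $\SU(n)$ that corresponds to $\lambda$, and
$\varpi_1,\dots,\varpi_{n-1}$ for the fundamental spherical weights. If
$\bar\lambda=[a]$, we also write $E_{[a]}$ for $E_\lambda$. In the three
classical families, the representation $V(\lambda)$ is as follows. For
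$\SU(n)/\SO(n)$ it has highest weight $2\bar\lambda$. For the group $\SU(n)$ it
is the outer tensor product of the representation with highest weight
$\bar\lambda$ and its dual. For $\SU(2n)/\Sp(n)$ it has highest weight
$a\cup a=(a_1,a_1,a_2,a_2,\dots)$.

For $\alpha>0$, let $P_a^{(\alpha)}$ be the monic Jack symmetric function, and
write
$$P_a^{(\alpha)}P_b^{(\alpha)}=\sum_{\abs{c}=\abs{a}+\abs{b}}
f_{ab}^c(\alpha)\,P_c^{(\alpha)}.$$
We need two facts about these functions. First, if $\bar\lambda=[a]$, then the
restriction of $\varphi_\lambda$ to $\exp\lie{a}_0$ is a positive multiple of
$P_a^{(2/m)}(z_1,\dots,z_n)$, where $z_1\cdots z_n=1$ and the quotients $z_i/z_j$
are the characters belonging to $2\Sigma$ (\cite{bo93}; see also
\cite[Chapter~VII]{macdonald95}). In $n$ variables, $P_c^{(\alpha)}$ vanishes if
$c$ has more than $n$ parts. Second, there is an automorphism of the algebra of
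symmetric functions that carries each $P_a^{(\alpha)}$ to a positive multiple of
$P_{a'}^{(1/\alpha)}$ (\cite[Chapter~VI, \S10]{macdonald95}). Therefore
\begin{equation}
\label{eq:duality}
f_{ab}^c(\alpha)\neq0\quad\Longleftrightarrow\quad
f_{a'b'}^{c'}(1/\alpha)\neq0 .
\end{equation}


\section{Products and Reynolds operators}
\label{sec:reynolds}

In this section we restate the multiplication problem in terms of invariant
trilinear forms, and we find the conditions that a constituent of a product must
satisfy. For a compact group $H$, let $R_H$ be the Reynolds operator, that is,
averaging over $H$ with respect to normalized Haar measure.

\begin{defn}
Let $\Sph$ be the set of triples $(\lambda,\mu,\nu)$ of spherical weights such
that $R_G(v_\lambda\otimes v_\mu\otimes v_\nu)\neq0$. Equivalently,
$T(v_\lambda,v_\mu,v_\nu)\neq0$ for some $G$-invariant trilinear form $T$ on
$V(\lambda)\times V(\mu)\times V(\nu)$.
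\end{defn}

The squared length of $R_G(v_\lambda\otimes v_\mu\otimes v_\nu)$ is the integral
of $\varphi_\lambda\varphi_\mu\varphi_\nu$ over $M$. The following lemma is well
known (compare \cite{ruit89} and \cite{gh09}).

\begin{lem}
\label{lem:dictionary}
The product $\varphi_\lambda\varphi_\mu$ is a non-negative linear combination of
spherical functions, and the following are equivalent:
\begin{enumerate}
\item $E_\nu\subseteq E_\lambda E_\mu$;
\item $\varphi_\nu$ has a non-zero coefficient in $\varphi_\lambda\varphi_\mu$;
\item $(\lambda,\mu,\nu^*)\in\Sph$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $V(\lambda)\otimes V(\mu)$ as an orthogonal sum
$\bigoplus_\omega V(\omega)\otimes U_\omega$, with $G$ acting trivially on each
$U_\omega$. Since $v_\lambda\otimes v_\mu$ is fixed by $K$, it has the form
$\sum_\nu v_\nu\otimes u_\nu$, where $\nu$ runs over spherical weights and
$u_\nu\in U_\nu$. Hence
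$$\varphi_\lambda\varphi_\mu=\sum_\nu\norm{u_\nu}^2\varphi_\nu,\qquad
E_\lambda E_\mu=\bigoplus_{u_\nu\neq0}E_\nu .$$
The invariant forms on $V(\lambda)\times V(\mu)\times V(\nu)^*$ correspond to the
linear forms $\ell$ on $U_\nu$. The one corresponding to $\ell$ takes the value
$\ell(u_\nu)\,v_{\nu^*}(v_\nu)$ at $(v_\lambda,v_\mu,v_{\nu^*})$, and
$v_{\nu^*}(v_\nu)\neq0$. So each of the three conditions says that $u_\nu\neq0$.
\end{proof}

Combining this with Subsection~\ref{sub:typeA}, we obtain the following statement
for a space in \eqref{eq:table}. If $a,b,c$ have at most $n$ parts and
$\abs{c}=\abs{a}+\abs{b}$, then $f_{ab}^c(2/m)\geq0$, and
\begin{equation}
\label{eq:jack}
f_{ab}^c(2/m)\neq0\quad\Longleftrightarrow\quad
E_{[c]}\subseteq E_{[a]}E_{[b]} .
\end{equation}
Here we have used the fact that distinct partitions of the same size define
distinct weights.

Next we need the description of $v_\lambda$ from \cite[Section~4]{gj14}. We
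include proofs of the parts that we use.

\begin{lem}
\label{lem:support}
\leavevmode
\begin{enumerate}
\item For every dominant weight $\omega$, the orbit $Kx_\omega$ spans
$V(\omega)$.
\item If $\lambda$ is spherical, then $R_Kx_\lambda$ is a non-zero multiple of
$v_\lambda$, and $K_{\lie{a}}$ fixes $x_\lambda$.
\item If $\lambda$ is spherical, then $\lambda\in\widehat\Lambda$, and every
weight that occurs in $v_\lambda$ lies in $\lambda+\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The decomposition $\lie{g}=\lie{k}\oplus\lie{a}\oplus\lie{n}$ gives
$V(\omega)=\unv(\lie{k})x_\omega$, which proves (1).

By (1), the $K$-fixed vector $v_\lambda$ cannot be orthogonal to $x_\lambda$.
Thus $R_Kx_\lambda=\inprod{x_\lambda}{v_\lambda}v_\lambda\neq0$. Since $\lambda$
vanishes on $\lie{t}$, the vector $x_\lambda$ generates the trivial
$\lie{m}$-module, and $V(\lambda)^{\mathrm{top}}=\cplx x_\lambda$. The group
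$K_{\lie{a}}$ preserves this line and the non-zero number
$\inprod{x_\lambda}{v_\lambda}$, so it fixes $x_\lambda$. This proves (2).

The elements of order two in the torus $\exp\lie{a}_0$ are fixed by $\theta$, so
they lie in $K_{\lie{a}}$. By (2), the character $\lambda$ of this torus is
trivial on them, and it is therefore the square of a character. The latter
extends to the maximal torus of $G$, so $\lambda\in\pi(P)$.

Finally, write $v_\lambda=\sum_\beta y_\beta$ as a sum of weight vectors, and
suppose that $y_\beta\neq0$ with $\beta\neq\lambda$. Then $X_\gamma y_\beta\neq0$
for some positive root $\gamma$ with root vector $X_\gamma$. The root $\gamma$
does not vanish on $\lie{a}$, for otherwise $X_\gamma\in\lie{k}$ would annihilate
$v_\lambda$ and hence each of its weight components. The component of weight
$\beta+\gamma$ in the equation $(X_\gamma+\theta X_\gamma)v_\lambda=0$ is
$$X_\gamma y_\beta+(\theta X_\gamma)\,y_{\beta+\pi(\gamma)}=0,$$
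so $y_{\beta+\pi(\gamma)}\neq0$. Each such step adds twice a positive restricted
root, so the process must end, and it can end only at $\lambda$. Hence
$\lambda-\beta\in\Lambda$.
\end{proof}

\begin{defn}
Let $\Lat$ be the lattice of triples $(\lambda,\mu,\nu)\in\widehat\Lambda^3$ with
$\lambda+\mu+\nu\in\Lambda$.
\end{defn}

\begin{cor}
\label{cor:necessary}
We have $\Sph\subseteq\Ten\cap\Lat$.
\end{cor}

\begin{proof}
The inclusion $\Sph\subseteq\Ten$ is clear. An invariant form vanishes on three
weight vectors unless their weights add up to zero. So if
$T(v_\lambda,v_\mu,v_\nu)\neq0$, then zero is a sum of three weights occurring in
$v_\lambda$, $v_\mu$ and $v_\nu$ respectively. Now apply
Lemma~\ref{lem:support}(3).
\end{proof}


\section{Positive triples}
\label{sec:positive}

In this section we produce elements of $\Sph$. The principal construction is
Theorem~\ref{thm:square}. Given spherical weights $\lambda,\mu,\nu$ and a
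$G$-invariant trilinear form $T$ on $V(\lambda)\times V(\mu)\times V(\nu)$, define
a function on $K^3$ by
$$F_T(k_1,k_2,k_3)=T(k_1x_\lambda,\,k_2x_\mu,\,k_3x_\nu).$$
By Lemma~\ref{lem:support}(1), $F_T$ is identically zero only if $T=0$.

\begin{defn}
A triple of spherical weights is \emph{positive} if there is a non-zero invariant
form $T$ such that $F_T$ is real and non-negative on $K^3$.
\end{defn}

Since $T$ may be rescaled, this does not depend on the choice of highest weight
vectors. It is also unaffected by permuting the triple.

\begin{lem}
\label{lem:positive}
Every positive triple lies in $\Sph$, and the sum of two positive triples is
positive.
\end{lem}

\begin{proof}
If $F_T$ is non-negative and not identically zero, then
$$T(R_Kx_\lambda,R_Kx_\mu,R_Kx_\nu)=\int_{K^3}F_T>0 .$$
By Lemma~\ref{lem:support}(2), it follows that $T(v_\lambda,v_\mu,v_\nu)\neq0$.

Now let $T$ and $T'$ show that $(\lambda,\mu,\nu)$ and $(\lambda',\mu',\nu')$ are
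positive. Realize $V(\lambda+\lambda')$ as the submodule of
$V(\lambda)\otimes V(\lambda')$ generated by $x_\lambda\otimes x_{\lambda'}$, and
do the same for the other two weights. The restriction $T''$ of $T\otimes T'$ to
these submodules satisfies $F_{T''}=F_TF_{T'}\geq0$. This product is not
identically zero, because its factors are non-zero real analytic functions on the
connected manifold $K^3$.
\end{proof}

We apply $\pi$ to a triple by applying it to each entry.

\begin{thm}
\label{thm:square}
If $(\omega_1,\omega_2,\omega_3)\in\Ten$, then
$(\pi(\omega_1),\pi(\omega_2),\pi(\omega_3))$ is a positive triple of spherical
weights.
\end{thm}

\begin{proof}
Let $V=V(\omega)$ be any irreducible representation, and let $\overline V$ be the
complex conjugate vector space. Let the real Lie algebra $\lie{g}^d$ act on
$\overline V$ by $X\bar y=\overline{Xy}$. This action extends complex linearly to
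$\lie{g}$, and it integrates to $G$ because $G$ is simply connected. Since
$\lie{k}_0\subseteq\lie{g}^d$ and $K$ is connected, we have
$k\bar y=\overline{ky}$ for $k\in K$. Choose an orthonormal basis $(e_i)$ of
$V^{\mathrm{top}}$, and put
$$p_\omega=\sum_i e_i\otimes\bar e_i\in V\otimes\overline V .$$

We claim that $p_\omega$ is a highest weight vector of weight $\pi(\omega)$. The
group $K_{\lie{a}}$ acts unitarily on $V^{\mathrm{top}}$, so it fixes $p_\omega$,
and hence $\lie{m}p_\omega=0$. The algebra $\lie{n}^d$ annihilates each $e_i$ and
therefore each $\bar e_i$, so $\lie{n}p_\omega=0$. An element $H\in\lie{a}^d$
acts on $e_i$ by the real number $\omega(H)$, so it acts on $p_\omega$ by
$2\omega(H)$. The claim follows, since $\lie{m}+\lie{n}$ contains $\lie{t}$ and
all the positive root spaces.

Thus $p_\omega$ generates a copy of $V(\pi(\omega))$ in $V\otimes\overline V$, and
we may take $x_{\pi(\omega)}=p_\omega$. The $K$-invariant linear form
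$y\otimes\bar z\mapsto\inprod{y}{z}$ does not vanish at $p_\omega$, so
$\pi(\omega)$ is spherical.

Now let $T_0$ be a non-zero invariant form on
$V(\omega_1)\times V(\omega_2)\times V(\omega_3)$. Define a trilinear form on the
three spaces $V(\omega_s)\otimes\overline{V(\omega_s)}$ by
$$T(y_1\otimes\bar z_1,\;y_2\otimes\bar z_2,\;y_3\otimes\bar z_3)
=T_0(y_1,y_2,y_3)\,\overline{T_0(z_1,z_2,z_3)} .$$
It is invariant under $\lie{g}^d$, and hence under $\lie{g}$ and $G$. Restrict it
to the submodules generated by the three vectors $p_{\omega_s}$. If $(e^s_i)$ is
the chosen basis of $V(\omega_s)^{\mathrm{top}}$, then
$$F_T(k_1,k_2,k_3)=\sum_{i,j,l}
\abs{T_0(k_1e^1_i,\,k_2e^2_j,\,k_3e^3_l)}^2\geq0 .$$
If this vanished identically, then
$T_0(k_1x_{\omega_1},k_2x_{\omega_2},k_3x_{\omega_3})$ would vanish for all
$k_1,k_2,k_3$. Lemma~\ref{lem:support}(1) would then give $T_0=0$, a
contradiction.
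\end{proof}

A spherical weight need not be the image under $\pi$ of a \emph{dominant} weight.
For that reason we need two further sources of positive triples.

\begin{lem}
\label{lem:pairing}
For every spherical weight $\lambda$, the triple $(\lambda,\lambda^*,0)$ is
positive.
\end{lem}

\begin{proof}
Let $B$ be a non-zero invariant pairing of $V(\lambda)$ with $V(\lambda^*)$, and
put $h(g)=B(x_\lambda,gx_{\lambda^*})$ for $g\in G^d$. The function to be
examined is $h(k_1^{-1}k_2)$. The group $N^d$ fixes both highest weight vectors,
$K_{\lie{a}}$ fixes them by Lemma~\ref{lem:support}(2), and $A^d$ multiplies them
by positive numbers. So on the cell $N^d\dot w_0K_{\lie{a}}A^dN^d$, every value of
$h$ is a positive multiple of $h(\dot w_0)$. Since this cell is dense, all values
of $h$ are non-negative multiples of $h(\dot w_0)$. It remains only to rescale
$B$.
\end{proof}

\begin{lem}
\label{lem:albert}
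If $M=E_6/F_4$, then the triples $(\varpi_1,\varpi_1,\varpi_1)$ and
$(\varpi_2,\varpi_2,\varpi_2)$ are positive.
\end{lem}

\begin{proof}
We use the standard model for this space (see \cite{fk94}). Let $J$ be the
Euclidean Jordan algebra of Hermitian $3\times3$ octonion matrices, with diagonal
idempotents $q_1,q_2,q_3$. Then $K$ is the automorphism group of $J$, and
$\lie{g}^d$ is the sum of $\lie{k}_0$ and the operators of multiplication by
elements of trace zero. The cubic form $\det$ on $J$ is invariant under
$\lie{g}^d$. We take $\lie{a}^d$ to consist of the multiplications by
$\diag(h_1,h_2,h_3)$ with $h_1+h_2+h_3=0$. Such an operator has the eigenvalue
$h_i$ on $q_i$, and the eigenvalues $(h_i+h_j)/2$ on the off-diagonal matrices.
The restricted roots are the forms $(h_i-h_j)/2$.

With the usual ordering, the complexification of $J$ is $V(\varpi_1)$, with
highest weight vector $q_1$. Twisting the action by $\theta$ gives $V(\varpi_2)$,
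with highest weight vector $q_3$. In both cases $\det$ is invariant, and the
$K$-orbit of the highest weight vector is the set of primitive idempotents.

Let $T$ be the symmetric trilinear form with $T(y,y,y)=\det y$. The function
$t\mapsto\det(tq_1+y)$ is affine for every $y$, so $T(q_1,q_1,\cdot)=0$. By
$K$-invariance, the same holds for every primitive idempotent. For any three
primitive idempotents $r_1,r_2,r_3$ we therefore have
$$6\,T(r_1,r_2,r_3)=\det(r_1+r_2+r_3).$$
The sum $r_1+r_2+r_3$ lies in the closed convex cone of squares, on which $\det$
is non-negative.
\end{proof}


\section{The tensor semigroup}
\label{sec:semigroup}

In this section we prove two facts about $\Ten$. The first is valid for every
$M$, and shows that the triples of Theorem~\ref{thm:square} satisfy no
congruences beyond those of Corollary~\ref{cor:necessary}.

\begin{lem}
\label{lem:generates}
The group generated by $\pi(\Ten)$ is $\Lat$.
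\end{lem}

\begin{proof}
Let $\Gamma\subseteq P^3$ be the group of triples whose sum lies in $Q$, and let
$\Gamma'\subseteq\Gamma$ be the subgroup generated by $\Ten$. For every dominant
$\omega$, the set $\Ten$ contains $(\omega,0,\omega^*)$ and
$(0,\omega,\omega^*)$. Hence every element of $\Gamma$ is congruent modulo
$\Gamma'$ to a triple $(0,0,\beta)$, and necessarily $\beta\in Q$.

Let $\rho$ be half the sum of the positive roots, and let $\gamma$ be a simple
root. The vectors
$$x_\rho\otimes x_\rho\qquad\text{and}\qquad
X_{-\gamma}x_\rho\otimes x_\rho-x_\rho\otimes X_{-\gamma}x_\rho$$
are non-zero highest weight vectors of weights $2\rho$ and $2\rho-\gamma$. So
$\Ten$ contains $(\rho,\rho,(2\rho)^*)$ and $(\rho,\rho,(2\rho-\gamma)^*)$. Since
duality permutes the simple roots, taking differences shows that $\Gamma'$
contains $(0,0,\beta)$ for every $\beta\in Q$. Thus $\Gamma'=\Gamma$.

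Clearly $\pi(\Gamma)\subseteq\Lat$. Conversely, given $(\lambda,\mu,\nu)\in\Lat$,
choose $\omega_1,\omega_2\in P$ and $\beta\in Q$ whose images under $\pi$ are
$\lambda$, $\mu$ and $\lambda+\mu+\nu$. Then
$(\omega_1,\omega_2,\beta-\omega_1-\omega_2)$ lies in $\Gamma$ and maps to
$(\lambda,\mu,\nu)$.
\end{proof}

The second fact concerns spaces of small rank. Its conclusion is the familiar
list of generators of $\Ten(\SU(2))$ and $\Ten(\SU(3))$, but we need it under a
second hypothesis as well.

\begin{lem}
\label{lem:smallrank}
Let $\Sigma$ be of type $A_{n-1}$ with $n=2$ or $n=3$, and let
$(\lambda_1,\lambda_2,\lambda_3)$ be a triple of spherical weights. Suppose that
it lies in $\Ten\cap\Lat$, or that
$(\bar\lambda_1,\bar\lambda_2,\bar\lambda_3)\in\Ten(\SU(n))$. Then it is a sum of
permutations of the triples $(\varpi_i,\varpi_i^*,0)$ and, if $n=3$, of the
triples $(\varpi_i,\varpi_i,\varpi_i)$.
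\end{lem}

\begin{proof}
Under either hypothesis, $\lambda_1+\lambda_2+\lambda_3\in\Lambda$. Moreover,
whenever $\{i,j,k\}=\{1,2,3\}$, the vector $\lambda_k^*-\lambda_j$ is a weight of
a representation with highest weight $\lambda_i$ (of $G$ or of $\SU(n)$). Hence it
lies in the convex hull of $W_{\lie{a}}\lambda_i$. We use only these two facts.

If $n=2$, write $\lambda_i=a_i\varpi_1$. The $a_i$ have an even sum and satisfy
the triangle inequalities. We take $(a_1+a_2-a_3)/2$ copies of
$(\varpi_1,\varpi_1,0)$, and similarly for its permutations.

If $n=3$, write $\lambda_i=a_i\varpi_1+b_i\varpi_2$, and put
$$s=b_1+b_2+b_3,\qquad d=\tfrac13(a_1+a_2+a_3-s).$$
The lattice condition says that $d$ is an integer. The hypotheses and the
conclusion are invariant under duality, which interchanges $a_i$ and $b_i$, so we
may assume that $d\geq0$. In the usual coordinates on the plane of vectors in
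$\real^3$ with sum zero,
$$\lambda_i=\tfrac13\,(2a_i+b_i,\;b_i-a_i,\;-a_i-2b_i).$$
The second coordinate of $\lambda_k^*-\lambda_j$ is at most the largest coordinate
of $\lambda_i$, and its first coordinate is at least the smallest coordinate of
$\lambda_i$. These two inequalities read
\begin{align*}
a_k-b_k+a_j-b_j&\leq 2a_i+b_i,\\
2b_k+a_k-2a_j-b_j&\geq -a_i-2b_i .
\end{align*}
They simplify to $d\leq a_i$ and $a_j-d\leq s-b_j$. So the integers $r_i=a_i-d$
satisfy
$$0\leq r_i\leq s-b_i,\qquad r_1+r_2+r_3=s .$$

Form a bipartite graph with $r_i$ left vertices and $b_i$ right vertices of color
$i$, joining each left vertex to all right vertices of the other two colors. A
non-empty set of left vertices of a single color $i$ has $s-b_i\geq r_i$
neighbors. A set containing two colors has all $s$ right vertices as neighbors.
By Hall's theorem, there is a perfect matching. To each of its edges, say from
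color $i$ to color $j$, assign the triple with $\varpi_1$ in position $i$,
$\varpi_2=\varpi_1^*$ in position $j$, and $0$ in the remaining position. These
triples, together with $d$ copies of $(\varpi_1,\varpi_1,\varpi_1)$, add up to
$(\lambda_1,\lambda_2,\lambda_3)$.
\end{proof}


\section{The main results}
\label{sec:main}

We begin with the theorem that holds for all $M$. Let $\Cone$ be the intersection
of $(\real\Sigma)^3$ with the convex cone generated by $\Ten$. Recall from
Lemma~\ref{lem:dictionary} that $E_\nu\subseteq E_\lambda E_\mu$ if and only if
$(\lambda,\mu,\nu^*)\in\Sph$.

\begin{thm}
\label{thm:general}
Let $M$ be any simply connected symmetric space of compact type. Then
$$\pi(\Ten)\subseteq\Sph\subseteq\Ten\cap\Lat\subseteq\Cone\cap\Lat,$$
and the convex cone generated by $\Sph$ is $\Cone$, a polyhedral cone with
non-empty interior. There are a constant $R$ and a positive integer $N$,
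depending only on $M$, with the following properties.
\begin{enumerate}
\item Every point of $\Cone\cap\Lat$ at distance greater than $R$ from the
boundary of $\Cone$ lies in $\Sph$.
\item For every $t\in\Cone\cap\Lat$, the multiple $Nt$ lies in $\Sph$.
\end{enumerate}
\end{thm}

\begin{proof}
The first inclusion follows from Theorem~\ref{thm:square} and
Lemma~\ref{lem:positive}, the second is Corollary~\ref{cor:necessary}, and the
third is clear. On $\real\Sigma$ the map $\pi$ is multiplication by $2$. So each
$t\in\Cone$ equals $\frac12\pi(t)$, and therefore lies in the cone generated by
$\pi(\Ten)$. It follows that $\pi(\Ten)$ and $\Sph$ both generate $\Cone$.

Choose generators $t_1,\dots,t_l$ of the semigroup $\pi(\Ten)$. They generate
$\Cone$ as a cone, and by Lemma~\ref{lem:generates} they generate $\Lat$ as a
group. In particular $\Cone$ is polyhedral and has non-empty interior. Let $D$ be
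the finite set of points of $\Lat$ of the form $\sum s_it_i$ with $0\leq s_i<1$.
Taking integer parts of coefficients shows that
$$\Cone\cap\Lat=D+\pi(\Ten).$$

Write each element of $D$ as an integer combination of the $t_i$, and let $C$ be
an integer that bounds the absolute values of all the coefficients used. Put
$t_0=C(t_1+\dots+t_l)$. Then $t_0+D\subseteq\pi(\Ten)$, and hence
$$t_0+(\Cone\cap\Lat)\subseteq\pi(\Ten)\subseteq\Sph .$$
If $t\in\Cone\cap\Lat$ is at distance greater than $\norm{t_0}$ from the boundary
of $\Cone$, then $t-t_0\in\Cone\cap\Lat$. This proves (1) with $R=\norm{t_0}$.

Finally, each element of $D$ is a rational point of $\Cone$, and so is a
non-negative rational combination of the $t_i$. A common denominator $N$ satisfies
$ND\subseteq\pi(\Ten)$, which proves (2).
\end{proof}

The cone $\Cone$ is well understood, although we shall not need this. By the
description of the tensor cone through moment maps and a theorem of O'Shea and
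Sjamaar (\cite{kumar14}, \cite{os00}), it consists of the dominant triples for
which $0\in K\lambda+K\mu+K\nu$. Kapovich, Leeb and Millson have described this
set by explicit linear inequalities (\cite{klm09}).

For general $M$ the exceptions in Theorem~\ref{thm:general} cannot be avoided, and
they are not determined by the root system. Let $\omega$ be the highest weight of
the representation $\cplx^5$ of $\Spin(5)$. It lies in the root lattice. There is
no invariant trilinear form on $\cplx^5$, whereas $V(2\omega)$, the space of
traceless symmetric matrices, carries the form $\tr(XYZ)$. For the group manifold
$M=\Spin(5)$, the triple corresponding to $(\omega,\omega,\omega)$ therefore lies
in $\Cone\cap\Lat$ but not in $\Sph$. The Grassmannian of oriented planes in
$\real^5$ has the same restricted root system. There the corresponding triple is
$(2\omega,2\omega,2\omega)$, and it does lie in $\Sph$, because the $K$-fixed
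vector $X=\diag(3,3,-2,-2,-2)$ has $\tr X^3\neq0$.

In the presence of saturation, however, the bounds of Theorem~\ref{thm:general}
can coincide.

\begin{cor}
\label{cor:split}
If the rank of $M$ equals the rank of $G$, then $2\Ten\subseteq\Sph$. If in
addition $G$ has the saturation property, then $\Sph=2\Ten$.
\end{cor}

\begin{proof}
Here $\lie{t}=0$, so $\pi$ is multiplication by $2$. An element of $\Ten\cap\Lat$
has the form $2t$, where $t$ is a triple of dominant weights whose sum lies in
$Q$. Saturation gives $t\in\Ten$.
\end{proof}

Besides $\SU(n)/\SO(n)$, this applies for instance to the Grassmannian of oriented
$4$-planes in $\real^8$, since $\Spin(8)$ has the saturation property
(\cite{kkm09}). We now come to the complete rule in type $A$.

\begin{thm}
\label{thm:typeA}
Let $M$ be irreducible, with restricted root system of type $A_{n-1}$. For
spherical weights $\lambda,\mu,\nu$, the following are equivalent:
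\begin{enumerate}
\item $E_\nu\subseteq E_\lambda E_\mu$;
\item $V(\nu)$ occurs in $V(\lambda)\otimes V(\mu)$, and
$\lambda+\mu-\nu\in\Lambda$;
\item the representation of $\SU(n)$ with highest weight $\bar\nu$ occurs in the
tensor product of those with highest weights $\bar\lambda$ and $\bar\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $t=(\lambda,\mu,\nu^*)$, and let $\bar t$ be the corresponding triple of
weights of $\SU(n)$. Since $\nu+\nu^*\in\Lambda$, the three conditions say
respectively that $t\in\Sph$, that $t\in\Ten\cap\Lat$, and that
$\bar t\in\Ten(\SU(n))$. By Corollary~\ref{cor:necessary}, (1) implies (2). We
prove that (2) implies (3) and that (3) implies (1) for each space in
\eqref{eq:table}.

If $M=\SU(n)/\SO(n)$, then $t=2\bar t$. Both implications follow from
Corollary~\ref{cor:split}, its proof, and the theorem of Knutson and Tao. Since
$n$ is arbitrary, \eqref{eq:jack} now shows that
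\begin{equation}
\label{eq:zonal}
f_{ab}^c(2)\neq0\quad\Longleftrightarrow\quad N_{ab}^c\neq0
\end{equation}
for all partitions $a,b,c$ with $\abs{c}=\abs{a}+\abs{b}$.

If $M=\SU(n)$, then $G=\SU(n)\times\SU(n)$, and restriction to the first factor
shows that (2) implies (3). If (3) holds, then $\bar t$ may be regarded as an
element of $\Ten(G)$ that is trivial on the second factor. Its image under $\pi$
is $t$, so $t\in\Sph$ by Theorem~\ref{thm:general}.

Suppose that $M=\SU(2n)/\Sp(n)$. Choose partitions $a,b,c$ with at most $n$ parts
that represent $\bar\lambda,\bar\mu,\bar\nu$. Each of (2) and (3) implies that
$\abs{c}\equiv\abs{a}+\abs{b}\pmod n$. After adding columns of length $n$ to $a$
or to $c$, we may assume that $\abs{c}=\abs{a}+\abs{b}$. Condition (2) then gives
$N_{a\cup a,\,b\cup b}^{c\cup c}\neq0$. Passing to conjugate partitions, we obtain
$N_{2a',2b'}^{2c'}\neq0$. By saturation $N_{a'b'}^{c'}\neq0$, so $N_{ab}^c\neq0$,
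which is (3). Conversely, (3) gives $N_{a'b'}^{c'}\neq0$. Hence
$f_{a'b'}^{c'}(2)\neq0$ by \eqref{eq:zonal}, and $f_{ab}^c(1/2)\neq0$ by
\eqref{eq:duality}. By \eqref{eq:jack}, this is (1).

Finally, let $M$ be a sphere or $E_6/F_4$. Under either (2) or (3), the triple $t$
is a sum of the special triples listed in Lemma~\ref{lem:smallrank}. Each of these
corresponds to an element of the semigroup $\Ten(\SU(n))$, given by a dual pairing
or by the determinant of three vectors. So (3) holds. Each of them is also
positive, by Lemmas~\ref{lem:pairing} and \ref{lem:albert}. So (1) holds by
Lemma~\ref{lem:positive}.
\end{proof}

In view of \eqref{eq:jack}, the theorem has the following consequence for Jack
polynomials.

\begin{cor}
\label{cor:jack}
Let $\alpha=2$ or $\alpha=1/2$, and let $a,b,c$ be partitions with
$\abs{c}=\abs{a}+\abs{b}$. Then $f_{ab}^c(\alpha)>0$ if $N_{ab}^c\neq0$, and
$f_{ab}^c(\alpha)=0$ otherwise. The same is true for $\alpha=1/4$ when the three
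partitions have at most three parts.
\end{cor}

It remains to answer the question of Graham and Hunziker. Let $Y$ be the
holomorphic tangent space at a point of an irreducible Hermitian symmetric space
of rank $n$, and let $L$ be the complexification of the connected isotropy group.
Schmid's theorem (\cite{schmid69}) states that
$$\cplx[Y]=\bigoplus_aS_a,$$
where $a$ runs over the partitions with at most $n$ parts, the $S_a$ are
inequivalent irreducible $L$-modules, and $S_a$ consists of polynomials of degree
$\abs{a}$. The standard facts about this decomposition that are used below can be
found in \cite[Section~2]{fk90} and \cite[Chapter~XI]{fk94}.

\begin{thm}
\label{thm:hermitian}
For every irreducible Hermitian symmetric space of rank $n$, and all partitions
$a,b,c$ with at most $n$ parts, the following are equivalent:
\begin{enumerate}
\item $S_c\subseteq S_aS_b$;
\item $S_c$ occurs in the $L$-module $S_a\otimes S_b$;
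\item $N_{ab}^c\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
Evidently (1) implies (2). Since $L$ contains the scalar transformations of $Y$,
each of the three conditions implies that $\abs{c}=\abs{a}+\abs{b}$, and we assume
this from now on.

Suppose first that the space is of tube type. If $n=1$, then $Y=\cplx$ and there
is nothing to prove. Otherwise $Y$ is one of the following complex Jordan
algebras, listed in the order of the columns of \eqref{eq:table}: the space
$\cplx^{m+2}$ with a quadratic form, the symmetric $n\times n$ matrices, all
$n\times n$ matrices, the skew-symmetric $2n\times2n$ matrices, or the exceptional
algebra. The group $L$ acts through the scalars and the complexification of the
corresponding group $G$. The $G$-orbit of the unit element is $M$, and restriction
to this orbit maps $S_a$ isomorphically onto $E_{[a]}$. The $L$-orbit of the unit
element is open, so restriction to $M$ is injective on the homogeneous polynomials
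of any one degree.

It follows that (1) is equivalent to $E_{[c]}\subseteq E_{[a]}E_{[b]}$. The
lattice condition of Theorem~\ref{thm:typeA} holds because
$\abs{c}=\abs{a}+\abs{b}$. Hence that theorem shows that (2) implies (3) and that
(3) implies (1).

If the space is not of tube type, there is a Peirce decomposition
$Y=Y'\oplus Y''$, in which $Y'$ is tangent to a subspace of tube type and of the
same rank. The three cases are the square matrices inside the rectangular ones,
the skew-symmetric matrices of size $2n$ inside those of size $2n+1$, and
$\cplx^8$ inside the half-spin representation $\cplx^{16}$. A one-parameter
subgroup of $L$ acts by $z^2$ on $Y'$ and by $z$ on $Y''$, and it commutes with
the isotropy algebra $\lie{l}'$ of the subspace. Regard $\cplx[Y']$ as a
subalgebra of $\cplx[Y]$ by means of the projection onto $Y'$. Its Schmid
components are $S'_a=S_a\cap\cplx[Y']$. Thus the one-parameter subgroup acts on
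$S_a$ with eigenvalues $z^{-j}$, where $j\leq2\abs{a}$, and $S'_a$ is the
eigenspace with $j=2\abs{a}$.

If (2) holds, then an $L$-equivariant embedding of $S_c$ in $S_a\otimes S_b$
carries $S'_c$ into the eigenspace with $j=2\abs{a}+2\abs{b}$, which is
$S'_a\otimes S'_b$. It does so $\lie{l}'$-equivariantly, so (3) follows from the
tube case. If (3) holds, then the tube case gives
$S'_c\subseteq S'_aS'_b\subseteq S_aS_b$. The $L$-module $S_aS_b$ therefore meets
the irreducible module $S_c$ non-trivially, and (1) follows.
\end{proof}

In particular, let $I_a$ be the ideal of $\cplx[Y]$ generated by $S_a$. Then for
symmetric matrices, for skew-symmetric matrices, and in all the other Hermitian
cases, we have
$$I_aI_b=\sum_{N_{ab}^c\neq0}I_c,$$
the sum being taken over partitions $c$ with at most $n$ parts.


\end{document}
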